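# A short proof that spikier spectra lower the recovery threshold of expectation propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Xu and Maleki proved that, in the model $y=f(Ax)$, a spikier spectrum of $A$ can only lower the perfect recovery threshold of expectation propagation. We give a one-page, self-contained proof. The two halves of the state evolution are instances of one map, and this map is monotone because independent estimates can be averaged. An induction finishes the proof, for every Borel function $f$ and every initialization. We also give short proofs of the accompanying error comparison, optimality statement and converse theorems, and we remove the Lipschitz condition from the noiseless converse.

## 1. The theorem and previous work

### Setting

For a random variable $X$ with side information $W$, write
$$\operatorname{mmse}(X,s\mid W)=\mathbb E\big(X-\mathbb E[X\mid W,\sqrt s\,X+N]\big)^2,$$
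where $N\sim\mathcal N(0,1)$ is independent of $(X,W)$. Let $Z\sim\mathcal N(0,1)$, $Y=f(Z)$ and $M_f(s)=\operatorname{mmse}(Z,s\mid Y)$.

The sensing matrix $A$ is $m\times n$ with $m/n\to\delta>1$. The variable $\Lambda>0$ has the limiting eigenvalue law of $A^{\mathsf T}A$, always scaled so that $\mathbb E\Lambda=\delta$. The state evolution of expectation propagation in [1] starts from $v_0=1$ and reads
$$\frac1{u_t}=\frac1{M_f(1/v_t-1)}-\frac1{v_t},\qquad
\frac1{v_{t+1}}=\frac{\delta}{\mathbb E\,\frac{u_t\Lambda}{u_t+\Lambda}}-\frac1{u_t}.\tag{1}$$
In the notation of [1], $u_t=V_l^t$ and $v_t=V_r^{t-1}$. As there, $1/0=\infty$, and the two maps are extended to endpoints by taking limits. The error, the final error and the perfect recovery threshold are
$$\mathsf{MSE}_t=\mathbb E\frac{u_t}{u_t+\Lambda},\qquad
\mathsf{MSE}^\star_\Lambda=\lim_{t\to\infty}\mathsf{MSE}_t,\qquad
\delta^{\rm alg}_\Lambda=\inf\{\delta>1:\mathsf{MSE}^\star_\Lambda=0\}.$$

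Let $\Lambda_1,\Lambda_2$ have equal means and quantile functions $q_1,q_2$. Then $\Lambda_1$ is *spikier* in the Lorenz order, written $\Lambda_1\succeq_L\Lambda_2$, if
$$\int_0^p q_1\le\int_0^p q_2\qquad(0\le p\le1).\tag{2}$$
This relation is unchanged by a common rescaling.

The last assertion below is the main theorem of [1], Theorem 3 there.

**Theorem A.** *Let $f$ be any Borel function, let $\delta>1$, and let $\Lambda_1\succeq_L\Lambda_2$ be positive with mean $\delta$. Start (1) for both spectra from the same $v_0\in(0,1]$. Then both final errors exist,*
$$u_t^{(1)}\le u_t^{(2)}\quad\text{and}\quad v_t^{(1)}\le v_t^{(2)}\qquad\text{for all }t,$$
*and $\mathsf{MSE}^\star_{\Lambda_2}=0$ implies $\mathsf{MSE}^\star_{\Lambda_1}=0$. In particular,*
$$\delta^{\rm alg}_{\Lambda_1}\le\delta^{\rm alg}_{\Lambda_2}.$$

As in [1], this is a theorem about the recursion (1). The link between (1) and the finite-dimensional algorithm is a separate result [1, Lemma 2], which we neither use nor reprove.

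### Previous work

The only earlier proof I know is the original one. Its last step [1, Appendix G] rests on Appendices A, E and F there, which use:

- continuity of the MMSE and the formula for its derivative [3];
- the MMSE-dimension theorems of Wu and Verdú [4] and Rényi's theorem on information dimension [5], to control the recursion near $v=0$;
- a characterization of the limiting fixed point, with separate cases according to the information dimension $d(Y)$ and several degenerate $f$;
- the cited equivalence of the Lorenz and convex orders.

Tan, Yang and Rush [2] recently proved a related spectral comparison for Bayes-VAMP in linear regression. They establish continuity and monotonicity of their two maps and compare greatest fixed points. Their recursion is different from (1).

### What is new

The whole proof of Theorem A is Section 2, and it invokes none of the results listed above. It writes both halves of (1) as the same transform of an MMSE function, and it compares trajectories instead of fixed points. This removes the need for continuity, MMSE derivatives, dimension theory and cases.

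The statement also becomes more general. In [1], $f$ is piecewise smooth, $\Lambda$ has compact support away from zero, and $v_0=1$. The freedom in $v_0$ matters for even $f$, such as $f(z)=|z|$, where the recursion started at $v_0=1$ never moves.

The ingredients are classical. The monotonicity in Lemma 1 is known: see [1, Lemma 11], [2], and, as I recall it, a matrix version in [7]. Splitting a Gaussian observation into two is a standard device (compare [6]). Step 2 is the usual proof of the Hardy–Littlewood–Pólya inequality [8], and the idea of applying that inequality to the spectrum is from [1].

Sections 3 and 4 are not needed for Theorem A. Section 3 derives the error comparison and optimality statement of [1]. Section 4 proves the other two theorems of [1] from one union bound, and answers the question raised there of whether the decoder must be Lipschitz.

## 2. Proof of Theorem A

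**Lemma 1.** *Let $\mathbb EX^2=1$ and $M(s)=\operatorname{mmse}(X,s\mid W)$. Then*
$$T(s)=\frac1{M(s)}-s-1$$
*is a nondecreasing map from $[0,\infty)$ to $[0,\infty]$.*

*Proof.* Since $M(0)\le1$, we have $T(0)\ge0$. Fix $s\ge0$ and $a>0$, and take two observations with independent standard Gaussian noises:
$$R_1=\sqrt s\,X+N_1,\qquad R_2=\sqrt a\,X+N_2.$$
A rotation of the plane turns $(R_1,R_2)$ into $(\sqrt{s+a}\,X+N,\ N')$, where $N'$ is independent of $(X,W,N)$. So $M(s+a)$ is the least mean square error of any estimate of $X$ from $(W,R_1,R_2)$.

Put $\hat X=\mathbb E[X\mid W,R_1]$ and $\mu=M(s)$. The estimate $(\hat X+\mu\sqrt a\,R_2)/(1+\mu a)$ has error
$$\frac{(\hat X-X)+\mu\sqrt a\,N_2}{1+\mu a}.$$
As $N_2$ is independent of $\hat X-X$,
$$M(s+a)\le\frac{\mu+\mu^2a}{(1+\mu a)^2}=\frac{\mu}{1+\mu a}.$$
Thus $1/M(s+a)\ge1/M(s)+a$. ∎

We set $T(\infty)=\lim_{s\to\infty}T(s)$.

**Step 1: both halves of (1) have this form.** Let $W$ equal $\Lambda$ with probability $1/\delta$, and $0$ otherwise. Given $W$, let $X\sim\mathcal N(0,W)$. Then $\mathbb EX^2=1$, and the formula for a Gaussian posterior variance gives
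$$M_\Lambda(\gamma):=\operatorname{mmse}(X,\gamma\mid W)=\mathbb E\frac{W}{1+\gamma W}=\frac1\delta\,\mathbb E\frac{\Lambda}{1+\gamma\Lambda}.\tag{3}$$
Let $T_f$ and $T_\Lambda$ be the maps that Lemma 1 associates with $M_f$ and $M_\Lambda$. In the variables $s_t=1/v_t-1$ and $\gamma_t=1/u_t$, the recursion and its error are
$$\gamma_t=T_f(s_t),\qquad s_{t+1}=T_\Lambda(\gamma_t),\qquad \mathsf{MSE}_t=\mathbb E\frac1{1+\gamma_t\Lambda}.\tag{4}$$
An orbit of the nondecreasing map $T_f\circ T_\Lambda$ is monotone, so $\gamma_t$ has a limit in $[0,\infty]$. By bounded convergence, $\mathsf{MSE}^\star_\Lambda$ exists, and
$$\mathsf{MSE}^\star_\Lambda=0\iff\gamma_t\to\infty.\tag{5}$$

**Step 2: $T_{\Lambda_1}\ge T_{\Lambda_2}$.** Fix $0\le\gamma<\infty$. The function $h(\lambda)=\lambda/(1+\gamma\lambda)$ is concave, with $0<h'\le1$. Since $h'(q_2)$ is nonincreasing, each set $\{h'(q_2)>c\}$ is an initial interval of $(0,1)$. The tangent line inequality, Fubini's theorem and (2) give
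$$\mathbb Eh(\Lambda_1)-\mathbb Eh(\Lambda_2)\le\int_0^1h'(q_2)\,(q_1-q_2)
=\int_0^1\Big(\int_{\{h'(q_2)>c\}}(q_1-q_2)\Big)\,dc\le0.$$
By (3), $M_{\Lambda_1}\le M_{\Lambda_2}$. Hence $T_{\Lambda_1}\ge T_{\Lambda_2}$ on $[0,\infty]$.

**Step 3: induction.** We have $s_0^{(1)}=s_0^{(2)}$. If $s_t^{(1)}\ge s_t^{(2)}$, then $\gamma_t^{(1)}\ge\gamma_t^{(2)}$, and
$$s_{t+1}^{(1)}=T_{\Lambda_1}(\gamma_t^{(1)})\ge T_{\Lambda_1}(\gamma_t^{(2)})\ge T_{\Lambda_2}(\gamma_t^{(2)})=s_{t+1}^{(2)}.$$
So these inequalities hold for all $t$. By (5), perfect recovery for $\Lambda_2$ implies perfect recovery for $\Lambda_1$ at the same $\delta$. Taking the infimum over $\delta$ proves Theorem A. ∎

**Remark.** Lemma 3 of [1] also expresses the final error by a formula, $\mathbb E[\phi(V^\star)/(\phi(V^\star)+\Lambda)]$. Here $\phi(v)=1/T_f(1/v-1)$, and $V^\star$ is the infimum of those $v$ for which a function $P$ is positive on $[v,1]$, or $1$ if there are none. The function $P$ is $\mathbb E[\phi/(\phi+\Lambda)]$ minus a term independent of $\Lambda$.

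The threshold inequality also follows if one takes this formula as the definition. Since $1/(1+\gamma\lambda)=1-\gamma h(\lambda)$, Step 2 gives $P_1\ge P_2$, so $V_1^\star\le V_2^\star$. Lemma 1 then gives $\phi(V_1^\star)\le\phi(V_2^\star)$, and the formula vanishes exactly when $\phi(V^\star)=0$.

## 3. Two complements

### When spikiness helps or hurts the error

For $0<v\le1$ put
$$G(v)=\Big(1-\delta+\frac{\delta}{v}\,M_f(1/v-1)\Big)_+ .$$
When $G$ is monotone, extend it to $v=0$ by its limit.

**Corollary B** ([1, Lemma 6]). *Let $v_0=1$ and $\Lambda_1\succeq_L\Lambda_2$. If $G$ is nondecreasing, then $\mathsf{MSE}^\star_{\Lambda_1}\le\mathsf{MSE}^\star_{\Lambda_2}$. If $G$ is nonincreasing, the reverse inequality holds.*

*Proof.* Since $v_t^{(1)}\le v_t^{(2)}$, it suffices to show that $\mathsf{MSE}^\star_\Lambda=\lim_t G(v_t)$. Note that $s_t$ is nondecreasing, because $s_0=0$, and that $T_\Lambda$ is finite on $[0,\infty)$.

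Suppose some $\gamma_t$ is infinite. At the first such $t$ we have $s_t<\infty$ and $M_f=0$ on $[s_t,\infty)$. Then $G=0$ on $[0,v_t]$, and both sides vanish.

Otherwise (3) and (4) give
$$\mathsf{MSE}_t=1-\frac{\delta\gamma_t}{1+\gamma_t+s_{t+1}},\qquad
G(v_t)=\Big(1-\frac{\delta\gamma_t}{1+\gamma_t+s_t}\Big)_+ .$$
If $\gamma_t\to\infty$, then $0\le G(v_t)\le\mathsf{MSE}_t\to0$. If not, $\gamma_t$ and $s_t$ have finite limits, so the two expressions have the same limit. ∎

### Very spiky spectra are optimal

From now on we use the piecewise setting of [1].

**(F)** The line is a finite union of intervals, on each of which $f$ is constant or strictly monotone.

Let $Q$ be the finite set of values whose fibre $f^{-1}(y)$ contains a nondegenerate interval. All other fibres are finite. Put
$$d=\mathbb P(Y\notin Q).$$
In [1, Section II-D] this number is identified with the information dimension $d(Y)$, and we follow that convention. We return to it at the end of Section 4.

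**Corollary C** (compare [1, Lemma 4(ii)]). *Assume (F).*

1. *If $\delta d<1$, then $\mathsf{MSE}^\star_\Lambda>0$ for every spectrum.*
2. *If $\delta d>1$ and $\gamma_0>0$, then $\mathsf{MSE}^\star_\Lambda=0$ for every spectrum with $\mathbb E\min(\Lambda/\delta,1)$ sufficiently small.*

For $v_0=1$, the condition $\gamma_0>0$ is the hypothesis $M_f(0)<1$ of [1]. Spectra as in part 2 exist: a two-point law with $\mathbb P(\Lambda=\varepsilon\delta)=1-\varepsilon$ has $\mathbb E\min(\Lambda/\delta,1)\le2\varepsilon$.

*Proof.* We first show that
$$sM_f(s)\to1-d\qquad(s\to\infty).\tag{6}$$
Put $R=Z+N/\sqrt s$. On $\{Y\in Q\}$, the point $Z$ is almost surely interior to its fibre.

For the upper bound, estimate $Z$ by a point of the closure of $f^{-1}(Y)$ nearest to $R$. The error is at most $2|N|/\sqrt s$. Almost surely, for large $s$, the estimate equals $Z$ if $Y\notin Q$ and equals $R$ if $Y\in Q$. Dominated convergence gives $\limsup sM_f(s)\le1-d$.

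For the lower bound, note that $sM_f(s)=\mathbb E\operatorname{Var}(N\mid Y,R)$. On $\{Y\in Q\}$, the conditional density of $N$ at $\xi$ is proportional to
$$e^{-\xi^2/2}\cdot\Big[e^{-(R-\xi/\sqrt s)^2/2}\,\mathbf 1\{f(R-\xi/\sqrt s)=Y\}\Big].$$
The bracket is at most $1$ and tends to $e^{-Z^2/2}$ for every $\xi$. So the conditional variance tends to $1$ on this event, and Fatou's lemma completes (6).

By (6), $T_f(s)/s\to d/(1-d)\in[0,\infty]$. By (3), $\gamma M_\Lambda(\gamma)$ increases to $1/\delta$, so
$$T_\Lambda(\gamma)/\gamma\to\delta-1,\qquad T_\Lambda(\gamma)\ge(\delta-1)\gamma-1.$$
The product of the slopes, $(\delta-1)d/(1-d)$, is below $1$ if $\delta d<1$ and above $1$ if $\delta d>1$.

If $\delta d<1$, a large $S\ge s_0$ satisfies $T_f(S)<\infty$ and $T_\Lambda(T_f(S))\le S$. Then $s_t\le S$ and $\gamma_t\le T_f(S)$ for all $t$. Part 1 follows from (5).

If $\delta d>1$, there is an $S>0$, independent of $\Lambda$, such that
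$$T_\Lambda(T_f(s))\ge(\delta-1)T_f(s)-1\ge s+1\qquad(s\ge S).$$
So $s_t$ and $\gamma_t$ tend to infinity provided that $s_1\ge S$. Put $b=\min(\gamma_0,1)$, which does not depend on $\Lambda$. By (3), $M_\Lambda(b)\le b^{-1}\mathbb E\min(\Lambda/\delta,1)$. Therefore
$$s_1\ge T_\Lambda(b)\ge\frac{b}{\mathbb E\min(\Lambda/\delta,1)}-2,$$
which proves part 2. ∎

## 4. The two converse theorems

We keep the random model of [1].

- The signal $x$ has i.i.d. absolutely continuous entries with second moment $1$.
- The matrix is $A=U\Sigma V^{\mathsf T}$, with independent factors and $U,V$ Haar orthogonal.
- Almost surely, the squared singular values satisfy $n^{-1}\sum\Lambda_i\to\delta$, and $n^{-1}\sum\Lambda_i^2$ stays bounded. Both facts follow from assumption (A.2) of [1].
- We observe $y=f(Ax+w)$, where $w\sim\mathcal N(0,\sigma^2I)$ and $x,A,w$ are independent.

Theorem 1 of [1] says that exact recovery by Lipschitz decoders requires $\delta d\ge1$. Theorem 2 says that, for Gaussian $x$, so does finiteness of the noise sensitivity
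$$\sup_{\sigma>0}\ \limsup_{n\to\infty}\frac{\mathbb E\|x-\mathbb E[x\mid y,A]\|^2}{n\sigma^2}.$$
Following Wu and Verdú [9], the proofs in [1] use Minkowski dimension and rate-distortion theory, respectively. The next theorem strengthens both statements.

**Theorem D.** *Assume (F) and $\delta d<1$.*

1. *If $\sigma=0$, then $\mathbb P(g_n(y,A)=x)\to0$ for all Borel decoders $g_n$.*
2. *If $x\sim\mathcal N(0,I)$, there are $c,\sigma_0>0$ such that, for all $0\le\sigma\le\sigma_0$,*
$$\liminf_{n\to\infty}\tfrac1n\,\mathbb E\|x-\mathbb E[x\mid y,A]\|^2\ge c.$$

Let $K=\#\{i:y_i\notin Q\}$, and write $A_S$ for the rows of $A$ indexed by $S$. The next lemma is a quantitative form of the familiar rank obstruction to linear compression (compare [9]).

**Lemma 2.** *Fix $A$, $w$ and a Borel map $g$, and let $x\sim\mathcal N(0,I_n)$. For $1\le k\le n$ and $\varepsilon\ge0$,*
$$\mathbb P\big(K\le n-k,\ \|x-g(y)\|^2\le\varepsilon k\big)\le(|Q|+1)^m(e\varepsilon)^{k/2}.$$

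*Proof.* The *pattern* of $y$ consists of the set $S=\{i:y_i\notin Q\}$ and the values $y_i$ for $i\notin S$. There are at most $(|Q|+1)^m$ patterns. Fix one with $|S|\le n-k$. Whenever it occurs, $g(y)=\psi(A_Sx)$ for a fixed Borel map $\psi$.

Let $B$ have $k$ orthonormal rows, all orthogonal to the rows of $A_S$. Then $Bx\sim\mathcal N(0,I_k)$ is independent of $A_Sx$, and
$$\|x-\psi(A_Sx)\|\ge\|Bx-B\psi(A_Sx)\|.$$
A ball of radius $\sqrt{\varepsilon k}$ in $\mathbb R^k$ has volume at most $(2\pi e\varepsilon)^{k/2}$, hence Gaussian measure at most $(e\varepsilon)^{k/2}$. So $\mathbb P(\|x-\psi(A_Sx)\|^2\le\varepsilon k)\le(e\varepsilon)^{k/2}$. Now sum over the patterns. ∎

*Proof of Theorem D.* We first find the limit in probability of $K/m$. The variable $\|Ax\|^2$ has the law of $\|x\|^2\sum\Lambda_i\xi_i^2/\|\xi\|^2$, with $\xi$ an independent standard Gaussian vector. The law of large numbers and Chebyshev's inequality given $\Sigma$ yield $\|Ax\|^2/m\to1$. Hence $\|Ax+w\|^2/m\to1+\sigma^2$.

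By rotation invariance, $Ax+w$ has the law of a standard Gaussian vector times a random scalar that tends to $\sqrt{1+\sigma^2}$. Since $f^{-1}(Q)$ is a finite union of intervals, the Glivenko–Cantelli theorem gives
$$K/m\to d_\sigma:=\mathbb P\big(f(\sqrt{1+\sigma^2}\,Z)\notin Q\big).\tag{7}$$
Also $d_\sigma\to d_0=d$ as $\sigma\to0$.

For part 1, fix $A$ and apply Lemma 2 with $k=1$, $\varepsilon=0$ and $w=0$. The set of correctly decoded signals with $K<n$ has Gaussian measure zero, hence Lebesgue measure zero. Since $x$ is absolutely continuous, the probability of success is at most $\mathbb P(K\ge n)$. This tends to $0$ by (7).

For part 2, choose $\kappa,\sigma_0>0$ with $\delta d_\sigma<1-\kappa$ for all $\sigma\le\sigma_0$. Choose $\varepsilon>0$ with $(|Q|+1)^\delta(e\varepsilon)^{\kappa/2}<1$, and put $k=\lceil\kappa n\rceil$. Applying Lemma 2 conditionally on $(A,w)$ gives
$$\mathbb P\big(\|x-\mathbb E[x\mid y,A]\|^2\le\varepsilon\kappa n\big)\le\mathbb P(K>n-k)+(|Q|+1)^m(e\varepsilon)^{k/2}\to0.$$
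So $c=\varepsilon\kappa$ works. ∎

### On the identification of $d$ with $d(Y)$

The identification in [1] presumes that $Y$ has no singular continuous part. For piecewise $C^1$ functions this holds if $f'\ne0$ almost everywhere off the flat pieces. Theorem 2 of [1] has to be read with $d$, because an injective $f$ loses no information, whatever $d(Y)$ is. Theorem 1 of [1] holds even without the identification, as we now show for completeness.

**Proposition E.** *Let $f$ be piecewise $C^1$, with $H(\lfloor Y\rfloor)<\infty$, and suppose $d(Y)=\lim_{L\to\infty}H(\lfloor LY\rfloor)/\log L$ exists. If Lipschitz decoders recover $x$ from $f(Ax)$ with probability tending to $1$, then $\delta\,d(Y)\ge1$.*

*Proof.* Let $C=\{z:f'(z)=0\}$ and $\rho=\mathbb P(Z\notin C)$. Fix $A$, its decoder $g$, a set $S$ with $|S|<n$, and a unit vector $\theta\in\ker A_S$. Let $E$ be the set of correctly decoded $x$ with $(Ax)_i\in C$ for all $i\notin S$. If $x\in E$ and $x+t\theta\in E$, then
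$$|t|\le\operatorname{Lip}(g)\,\|f(Ax+tA\theta)-f(Ax)\|.$$
For fixed $x\in E$, the right side is $o(|t|)$ as $t\to0$. So $E$ meets each line parallel to $\theta$ in isolated points, and it is null by Fubini's theorem.

Almost surely, then, success requires at least $n$ indices with $(Ax)_i\notin C$. By Markov's inequality, it has probability at most $(m/n)\,\mathbb P((Ax)_1\notin C)$.

Now $(Ax)_1$ has the law of $\sqrt m\,\omega_1$, with $\omega$ uniform on the unit sphere, times an independent factor tending to $1$ in probability. The density of $\sqrt m\,\omega_1$ tends to the standard Gaussian density. By Scheffé's lemma, the law of $(Ax)_1$ tends to that of $Z$ in total variation. Hence $\delta\rho\ge1$.

Given $Z\notin C$, the variable $Y$ is absolutely continuous by the inverse function theorem. Also
$$H(\lfloor LY\rfloor)\ge\rho\,H(\lfloor LY\rfloor\mid Z\notin C)\qquad(L\ge1).$$
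Rényi's theorem [5] states that an absolutely continuous variable whose integer part has finite entropy has information dimension $1$. Applying it to the conditional law gives $d(Y)\ge\rho$. ∎
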